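\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\PW{\mathit{PW}}
\newcommand\LL{\mathcal L}
\newcommand\BB{\mathcal B}
\newcommand\SSS{\mathcal S}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Asymptotic Expansion of the Nikolskii Constants]
{Complete Asymptotic Expansion of the Multidimensional Nikolskii Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $0<p<\infty$ we find the complete asymptotic expansion, as
$d\to\infty$, of the normalized $L^p$ Nikolskii constant $\LL_p(d)$ for
functions with spectrum in the unit ball of $\R^d$. For $p=1$ it begins with
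\[
2^d\LL_1(d)=\frac\pi2-c_*d^{-1/3}+\frac{c_*^2}{\pi}\,d^{-2/3}+O(d^{-1}),
\quad c_*>0,
\]
which proves a conjecture of Gorbachev. We also show that $(2/p)^d\LL_p(d)$ is
strictly monotone in $d$ for $p\ne2$; in particular, $2^d\LL_1(d)<\pi/2$ in
every dimension. The proofs express the extremal function through a conformal
map onto an explicit domain, and $c_*$ is a conformal invariant of the limiting
domain.
\end{abstract}

\keywords{Nikolskii constant, Paley--Wiener space, conformal map, Beltrami
equation, asymptotic expansion}
\subjclass[2020]{Primary 41A17, 41A44; Secondary 30C62, 30D15}

\maketitle

\section{Introduction}

For $0<p<\infty$, denote by $\PW_1^p(\R^d)$ the space of entire functions of
spherical exponential type at most~$1$ that are $p$-integrable over $\R^d$. We
study the Nikolskii constant and its normalization,
\[
\mathcal C_{d,p}^{-1}=\inf\bigl\{\|f\|_p^p\colon f\in\PW_1^p(\R^d),\
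f(0)=1\bigr\},\qquad
\LL_p(d)=\frac{(2\pi)^d}{v_d}\,\mathcal C_{d,p},
\]
where $v_d=\pi^{d/2}/\Gamma(d/2+1)$. With this normalization $\LL_2(d)=1$, and
$\LL_1(d)$ is the constant $\LL^*(d)$ of Dai, Gorbachev and Tikhonov
\cite{Da21}, who proved that
\[
2^{-d}\le\LL^*(d)\le\bigl(\sqrt{2/e}\,\bigr)^{d(1+o(1))}.
\]
A differential equation for the $L^1$ extremal function was found in
\cite{Bo25} for $d=1$ and in \cite{Go26a,Go26,Gon26} for higher dimensions.
With its help Gorbachev \cite{Go26b} showed that $2^d\LL^*(d)\to\pi/2$, and he
conjectured that
\begin{equation}\label{eq:conj}
2^d\LL^*(d)=\frac\pi2-c_*d^{-1/3}(1+o(1))
\end{equation}
for some $c_*>0$, with the experimental value $c_*\approx0.8$.

We prove \eqref{eq:conj}, continue the expansion to all orders, and treat all
exponents $p$. Put
\[
\alpha_p=\frac{2\,\Gamma(p/2+1)^2}{\Gamma(p+1)},\qquad\text{so that}\quad
\alpha_1=\frac\pi2,\quad\alpha_2=1.
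\]

\begin{thm}\label{thm:main}
Let $0<p<\infty$. There are real numbers $b_0,b_1,\ldots$, depending only on
$p$, such that for every $n\ge1$, as $d\to\infty$,
\begin{equation}\label{eq:main}
\LL_p(d)=\alpha_p\Bigl(\frac p2\Bigr)^d
\exp\Bigl(-\sum_{k=0}^{n-1}b_kd^{-(2k+1)/3}+O_{p,n}(d^{-(2n+1)/3})\Bigr).
\end{equation}
Here $b_0=2^{5/3}\kappa_p$, with $\kappa_p$ defined by \eqref{eq:kappa} below.
Moreover, $\kappa_p>0$ for $p<2$ and $\kappa_p<0$ for $p>2$.
\end{thm}

\begin{cor}\label{cor:conj}
Formula \eqref{eq:conj} holds with $c_*=2^{2/3}\pi\kappa_1>0$. More precisely,
\[
2^d\LL^*(d)=\frac\pi2-c_*d^{-1/3}+\frac{c_*^2}\pi\,d^{-2/3}+O(d^{-1}).
\]
\end{cor}

The leading term of \eqref{eq:main} is also a one-sided bound in every
dimension.

\begin{thm}\label{thm:mono}
The sequence $(2/p)^d\LL_p(d)$, $d\ge1$, increases strictly to $\alpha_p$ if
$0<p<2$, and decreases strictly to $\alpha_p$ if $p>2$. In particular,
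\[
2\LL^*(1)\le2^d\LL^*(d)<\frac\pi2,\quad d\ge1,
\]
where $2\LL^*(1)=1.0818\ldots$ by \cite{Bo25}.
\end{thm}

Both theorems rest on an exact solution of the extremal problem. For real
$d\ge1$ put $\nu=d/2$ and
\begin{equation}\label{eq:N}
N(d)=\inf\frac12\int_\R|f(x)|^p|x|^{d-1}\,dx,
\end{equation}
the infimum being over entire functions $f$ of exponential type at most $1$
with $f(0)=1$. In the plane of $w=u+iv$ consider the convex sets
\[
T_k=\bigl\{w\colon 0<v-\pi pk<\pi,\ e^u\sin(v-\pi pk)\ge\pi/2\bigr\},\quad
k\in\mathbb Z,
\]
and the domains
\[
D_\infty=\C\setminus\bigcup_{k\ge0}T_k,\qquad
D_d=D_\infty\cap\{v>-\pi\nu\}.
\]
Let $\Lambda_d$ be the conformal map of the first quadrant onto $D_d$ that
takes the imaginary semi-axis onto the line $v=-\pi\nu$ and satisfies
$\Re\Lambda_d(iy)\sim-py$ as $y\to+\infty$.

\begin{thm}\label{thm:conformal}
Let $0<p<\infty$ and $d\ge1$. Problem \eqref{eq:N} has a unique extremal
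function $\varphi$. It is even, and with $H=e^{\Lambda_d}$,
\begin{equation}\label{eq:conformal}
N(d)=\lim_{z\to0}z^dH(z),\qquad
H'(z)=-\frac{2\nu N(d)}{z^{d+1}\varphi(z)^p}.
\end{equation}
For integer $d$,
\begin{equation}\label{eq:L-N}
\LL_p(d)=\frac{2^d\,\Gamma(\nu+1)^2}{2\nu N(d)}.
\end{equation}
\end{thm}

Let $\HH$ be the upper half-plane. We shall see that there are a conformal map
$Z$ of $D_\infty$ onto $\HH$ and a real number $\kappa_p$ such that
\begin{equation}\label{eq:kappa}
Z\Bigl(\log\frac\pi{\alpha_p}+\frac{4i}3\,\zeta^{3/2}\Bigr)
=\zeta-\frac{\kappa_p}\zeta+O(|\zeta|^{-2}),\quad \zeta=iy,\ y\to+\infty.
\end{equation}
This condition determines $Z$ and $\kappa_p$ uniquely. An integral formula for
$\kappa_p$ is given in Lemma~\ref{lem:kappa}. We have no closed form for $c_*$
and do not certify its decimal value; see Remark~\ref{rem:num}.

Several of our tools have earlier sources. The variations of zeros in
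Section~\ref{sec:extremal} follow the one-dimensional theory of Brevig,
Chirre, Ortega-Cerd\`a and Seip \cite{Br24}. For $p=1$, a primitive of
$z^{-d-1}/\varphi$ already appears in the functional and reciprocal identities
of \cite{Bo25,Go26,Gon26}. Solving extremal problems by conformal maps onto
comb-like domains is a classical method; domains with curved boundaries were
used by Eremenko and Yuditskii \cite{EY07,EY12}. Quasiconformal gluing and
Schwarzian derivatives are used here in the way familiar from the theory of
Bank--Laine functions \cite{BER}.

For $d=1$, a treatment of all $0<p<\infty$, including uniqueness, is announced
in \cite{BOS26}, and the very recent preprint \cite{PW26} studies
Paley--Wiener extremals by conformal maps. The text of \cite{PW26} was not
available to us. We claim no priority for the case $d=1$ of
Theorem~\ref{thm:conformal} or for the idea of a conformal description. Our
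proofs of the three theorems do not depend on the papers on the Nikolskii
problem cited above.

Section~\ref{sec:maps} constructs $Z$ and $\Lambda_d$, and
Section~\ref{sec:extremal} proves Theorem~\ref{thm:conformal}. The expansion
\eqref{eq:main} is derived in Section~\ref{sec:expansion}. The sign of
$\kappa_p$ and Theorem~\ref{thm:mono} are obtained in Section~\ref{sec:sign}.

\subsection*{Convention on constants}
The exponent $p$ is fixed, and the positive constants $c$, $C$ may depend on
it. They may depend on $d$ except in Section~\ref{sec:expansion} and in
\eqref{eq:mud}. We write $B=\pi/\alpha_p$, and $\sigma$ is area measure.

\section{The conformal maps}\label{sec:maps}

\subsection{The periodic domain}
The domain $D_{\rm per}=\C\setminus\bigcup_{k\in\mathbb Z}T_k$ is symmetric in
each line $v=\pi(1+kp)/2$. It coincides with $D_\infty$ in the half-plane
$v\ge\pi/2$, while for $v\le\pi/2$ the complement of $D_\infty$ lies in $T_0$.

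The exponential maps $D_{\rm per}\cap\{\pi/2<v<\pi(1+p)/2\}$ onto a triangle,
possibly unbounded or many-sheeted. Its angles are $\pi p/2$ at $0$, $\pi/2$ at
$i\pi/2$, and $\pi(1-p)/2$ at the third vertex. Apply the
Schwarz--Christoffel formula in the variable $\sin^2\theta$, where
$\pi/2<\Re\theta<\pi$ and $\Im\theta>0$, and then reflect. It follows that
\begin{equation}\label{eq:Pi}
\Pi(\theta)=\log\Bigl(c_p\int_\theta^{i\infty}\frac{d\eta}{\sin^p\eta}\Bigr),
\qquad
c_p=\frac\pi2\Bigl(\int_0^\infty\frac{d\ell}{\cosh^p\ell}\Bigr)^{-1},
\end{equation}
maps $\HH$ conformally onto $D_{\rm per}$. The branches are fixed by
$\sin^p\eta>0$ on $(0,\pi)$ and $\Im\Pi(\pi/2+i\ell)=\pi/2$. The quadrant
$\Re\theta>\pi/2$, $\Im\theta>0$ goes onto $D_\infty\cap\{v>\pi/2\}$.

We have $\sin^{-p}\eta=2^pe^{ip(\eta-\pi/2)}(1-e^{2i\eta})^{-p}$, and the beta
integral gives $2^pc_p/p=B$. Hence, as $\Im\theta\to+\infty$,
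\begin{equation}\label{eq:Pi-asymp}
\Pi(\theta)=\log B+\omega+O(e^{-2\Im\theta}),\qquad
\omega=ip\Bigl(\theta-\frac\pi2\Bigr)+\frac{i\pi}2.
\end{equation}

\subsection{A quasiconformal model}
Let $S=\C\setminus\{\Re\omega\ge0,\ \Im\omega\ge0\}$.

\begin{lem}\label{lem:G}
There is a quasiconformal homeomorphism $G$ of $S$ onto $D_\infty$ such that
\begin{enumerate}
\item[\rm(i)] $G(\omega)=\log B+\omega$ for $\Im\omega\le-1$;
\item[\rm(ii)] $G(\omega)=\Pi(\theta)$ for $\Im\omega\ge\pi/2$, with $\theta$
and $\omega$ related as in \eqref{eq:Pi-asymp};
\item[\rm(iii)] in the strip between these two sets,
$G(\omega)-\log B-\omega$ and the Beltrami coefficient of $G$ are
$O(e^{-c|\omega|})$.
\end{enumerate}
\end{lem}

\begin{proof}
Only the strip has to be filled in. Take $R$ large. For $\Re\omega\le-R$,
$-1\le\Im\omega\le\pi/2$, put
\[
G(\omega)=\log B+\omega+\frac{1+\Im\omega}{1+\pi/2}\,
\bigl(\Pi(\theta)-\log B-\omega\bigr).
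\]
For $\Re\omega\ge R$, $-1\le\Im\omega\le0$, put
\[
G(\omega)=\log B+\omega+(1+\Im\omega)\log\Bigl(1+\frac{i\pi}{2B}\,e^{-\omega}\Bigr).
\]
The second map takes $[R,\infty)$ into $\partial T_0$. Both maps are
exponentially close to a translation in $C^1$, so they are homeomorphisms onto
the two ends of $D_\infty\cap\{-1\le v\le\pi/2\}$.

What remains, in the source and in the target, is a bounded Jordan domain with
piecewise smooth boundary and no cusps. Map the broken line
$[i\pi/2,0]\cup[0,R]$ onto the remaining arc of $\partial T_0$ proportionally
to arc length. The resulting boundary correspondence is bi-Lipschitz, and we
extend it to a bi-Lipschitz homeomorphism of the interiors.
\end{proof}

We use the Cauchy and Beurling transforms
\[
\mathcal Tg(z)=\frac1\pi\int\frac{g(\eta)}{z-\eta}\,d\sigma(\eta),\qquad
\BB g=\partial\mathcal Tg.
\]
Recall that $\BB$ is an isometry of $L^2(\C)$ and that its norm on $L^q$ tends
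to $1$ as $q\to2$; see \cite[Chs.~4, 5]{AIM}.

\begin{lem}\label{lem:Beltrami}
Let $\|\mu\|_\infty<1$, $\mu(\bar z)=\overline{\mu(z)}$, and
$\mu(z)=O(|z|^{-n})$ at infinity for every $n$. Let $g\in L^2$ solve
$g=\mu(1+\BB g)$. Then $F=z+\mathcal Tg$ is a quasiconformal homeomorphism of
$\C$ with Beltrami coefficient $\mu$, it commutes with conjugation and
preserves $\HH$, and
\[
F(z)=z+\frac1{\pi z}\int g\,d\sigma+O(|z|^{-2}),\quad z\to\infty.
\]
\end{lem}

\begin{proof}
By the Neumann series, $g\in L^q$ for some $q>2$. The equation then gives
$(1+|z|)^ng\in L^q$ for all $n$. The expansion follows from H\"older's
inequality and
\[
\frac1{z-\eta}=\frac1z+\frac\eta{z^2}+\frac{\eta^2}{z^2(z-\eta)}.
\]
The function $F$ solves the Beltrami equation. By the Stoilow factorization it
is an entire function of a quasiconformal homeomorphism of $\C$. As $F$ is
proper and of degree one, this entire function is affine. The symmetry follows
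from the uniqueness of $g$.
\end{proof}

We call $F$ the principal solution for $\mu$. Beltrami coefficients given on
$\HH$ are always extended to $\C$ by the symmetry in the lemma.

\subsection{Construction of $Z$ and $\Lambda_d$}
The function $\Omega(\zeta)=\frac{4i}3\zeta^{3/2}$ maps $\HH$ onto $S$. Let
$\mu$ be the Beltrami coefficient of $G\circ\Omega$, so that
$|\mu(\zeta)|\le Ce^{-c|\zeta|^{3/2}}$. Let $\Psi=\zeta+\mathcal Tg$ be its
principal solution. Then $Z=\Psi\circ(G\circ\Omega)^{-1}$ maps $D_\infty$
conformally onto $\HH$, and
\begin{equation}\label{eq:Psi}
Z\bigl(G(\Omega(\zeta))\bigr)=\zeta-\frac{\kappa_p}\zeta+O(|\zeta|^{-2}),\qquad
\kappa_p=-\frac1\pi\int g\,d\sigma\in\R,
\end{equation}
uniformly as $\zeta\to\infty$ in $\HH$. By Lemma~\ref{lem:G}\,(i), this
contains \eqref{eq:kappa}.

For finite $d$ we use the Debye phase
\[
A(t)=\log\frac{1+\sqrt{1-t}}{\sqrt t}-\sqrt{1-t},\qquad
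A'(t)=-\frac{\sqrt{1-t}}{2t},\quad t\in\HH,
\]
with branches positive on $(0,1)$. By the Schwarz--Christoffel formula,
$2\nu A$ maps $\HH$ onto $S\cap\{\Im\omega>-\pi\nu\}$, and the negative axis
goes onto the line $\Im\omega=-\pi\nu$. Also,
\begin{equation}\label{eq:A-ends}
A(t)=\log\frac2e-\frac{\log t}2+o(1)\ \ (t\to0),\qquad
A(t)=i\sqrt t-\frac{i\pi}2+O(|t|^{-1/2})\ \ (t\to\infty).
\end{equation}
Since $\pi\nu>1$, the map $G\circ(2\nu A)$ takes $\HH$ onto $D_d$. Its Beltrami
coefficient $\mu_d$ satisfies
\begin{equation}\label{eq:mud}
\|\mu_d\|_\infty\le\|\mu\|_\infty<1,\qquad
|\mu_d(t)|\le Ce^{-c\nu|A(t)|},\quad t\in\HH.
\end{equation}

Let $F_d=t+\mathcal Tg_d$ be the principal solution for $\mu_d$. By
\eqref{eq:A-ends} and \eqref{eq:mud}, $|\mu_d(t)|/|t|^2$ is integrable near
$0$. The Teichm\"uller--Wittich--Belinskii theorem \cite[Ch.~V, Th.~6.1]{LV}
states that under this condition $F_d$ has a finite nonzero complex derivative
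at $0$. By symmetry $F_d'(0)>0$. The formulas
\[
z^2=\frac{d^2}{p^2}\bigl(F_d(t)-F_d(0)\bigr),\qquad
\Lambda_d(z)=G(2\nu A(t))
\]
define a conformal map of the first quadrant onto $D_d$. As $z\to\infty$, we
have $t=p^2z^2/d^2+O(1)$ and $2\nu A(t)=ipz-i\pi\nu+O(|z|^{-1})$. Thus this is
the map $\Lambda_d$ of the Introduction. Extend it to $\HH$ by reflection in
the imaginary axis. From \eqref{eq:A-ends}, \eqref{eq:Pi-asymp} and
Lemma~\ref{lem:G} we obtain
\begin{gather}
\lim_{z\to0}z^de^{\Lambda_d(z)}=B\Bigl(\frac{2d}{ep}\Bigr)^dF_d'(0)^\nu,
\label{eq:at-zero}\\
\Pi^{-1}(\Lambda_d(z))=z+\frac\pi2-\frac{\pi(d+1)}{2p}+O(|z|^{-1}),\quad
z\to\infty,\ z\in\HH,\ \Re z>-1.
\label{eq:at-infty}
\end{gather}

\section{Proof of Theorem~\ref{thm:conformal}}\label{sec:extremal}

Fix $d\ge1$ and write $N=N(d)$. The standard facts on functions of exponential
type used in this section can be found in \cite{Le96}.

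\subsection{Zeros of an extremal function}
An admissible $f$ with finite integral in \eqref{eq:N} belongs to $L^p(\R)$,
and so it is bounded on $\R$. By Bernstein's inequality,
$|f|\ge\|f\|_\infty/2$ on some interval of length $1/2$. Hence $\|f\|_\infty^p$
is bounded by a constant times that integral. Montel's theorem and Fatou's
lemma now give an extremal function.

Let $f$ be any extremal function, and put $\rho(x)=|f(x)|^p|x|^{d-1}$.

\begin{lem}\label{lem:zeros}
The function $f$ is real and has type exactly $1$. Its zeros are real and
simple, and each zero $\tau$ satisfies
\begin{equation}\label{eq:EL}
\int_\R\frac{x\rho(x)}{x-\tau}\,dx=0.
\end{equation}
\end{lem}

\begin{proof}
If $a$ is a nonreal zero, replacing the factor $1-x/a$ by $1-x\Re(1/a)$
decreases the integral. So the zeros are real, and $f=e^{i\beta z}f_1$, where
$\beta\in\R$ and $f_1$ is a real function of type at most $1-|\beta|$. If this
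type were less than $1$, a dilation of $f_1$ would decrease the integral. This
proves the first assertion.

Let $\tau$ be a zero of order $j$, and put $a=jp$. In the variable
$t=(x-\tau)/x$, the finite measure $\rho\,dx$ becomes $|t|^aw(t)\,dt$, where
$w$ is continuous and positive near $0$. Suppose that $j\ge2$. The function
$f\cdot(1-\varepsilon^2t^{-2})$ is admissible and changes the integral by
\[
\Delta=\int_\R k(t/\varepsilon)|t|^aw(t)\,dt,\qquad k(t)=|1-t^{-2}|^p-1.
\]
We show that $\Delta<0$ for small $\varepsilon>0$.

If $a\ge1$, then for a fixed small $\delta$,
\[
\Delta\le C\varepsilon^{a+1}-c\varepsilon^2\int_\varepsilon^\delta t^{a-2}\,dt<0.
\]
If $a<1$, then $\varepsilon^{-a-1}\Delta\to w(0)\int k(t)|t|^a\,dt$. Here
$2p\le a<1$, and $k(t)$ has the sign of $2^{-1/2}-|t|$. Therefore
\begin{align*}
2^{a/2-p}\int_\R k(t)|t|^a\,dt&\le\int_\R\bigl(|t^2-1|^p-|t|^{2p}\bigr)dt\\
&<\frac12\int_\R\bigl(|t+1|^{2p}+|t-1|^{2p}-2|t|^{2p}\bigr)dt=0.
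\end{align*}
In both cases extremality is contradicted, so $j=1$.

Finally, the admissible function $f\cdot(1-\varepsilon/t)$ gives the integral
$\int|t-\varepsilon|^pw(t)\,dt$. This is differentiable at $\varepsilon=0$, and
the vanishing of its derivative is \eqref{eq:EL}.
\end{proof}

By the Cartwright--Levinson theory, $f$ has infinitely many zeros on each
semi-axis and $\log|f(iy)|\sim y$ as $y\to+\infty$. The Hadamard product gives
$|f(iy)|\ge1$.

\subsection{The Cauchy transform}
For $z\notin\R$ put
\[
m(z)=\frac12\int_\R\frac{x\rho(x)}{x-z}\,dx.
\]
Since $x\rho(x)$ is locally H\"older continuous, $m$ extends to each closed
half-plane as a locally H\"older function, say of exponent $\alpha\in(0,1)$. We
have $m(0)=N$ and $\Im m(x+i0)=\pi x\rho(x)/2$. By \eqref{eq:EL}, $m$ vanishes
at the zeros of $f$.

\begin{lem}\label{lem:W}
The function $W=zm'-(d+pzf'/f)\,m$ is identically equal to $-2\nu N$.
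\end{lem}

\begin{proof}
Write $y=\Im z$. Away from $0$ and the zeros of $f$, the jump $i\pi x\rho(x)$
of $m$ across $\R$ is real-analytic and is annihilated by the operator
$x\partial_x-(d+pxf'/f)$. So $W$ is holomorphic outside these points.

Near any one of them, $x_0$, the H\"older estimate and the vanishing of $m$ at
the zeros give $|W(z)|\le C|z-x_0|^\alpha/|y|$. The sub-mean inequality for
$|W|^{1/4}$ on the disk with center $z$ and radius $|z-x_0|/2$ improves this to
$W(z)=O(|z-x_0|^{\alpha-1})$. Thus $W$ is entire.

Next, $|m|\le N|z/y|$ and $|m'|\le C|z|/y^2$, while the Hadamard product gives
$|f'/f|\le C(1+|z|^2/|y|)$. Hence $|W|\le C(1+|z|)^4/y^2$, and the sub-mean
inequality on unit disks shows that $W$ is a polynomial.

As $y\to+\infty$, both $m(iy)$ and $ym'(iy)$ tend to $0$ by dominated
convergence. Also $(f'/f)(iy)=O(1)$, by the Borel--Carath\'eodory inequality
for $\log f$ in the disk $|z-iy|<y/2$. Therefore $W(iy)=o(y)$, and $W$ is
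constant. Letting $y\to0$ gives its value.
\end{proof}

For $z\in\HH$,
\begin{equation}\label{eq:zm}
\Im(zm(z))=\frac{\Im z}2\int_\R\frac{x^2\rho(x)}{|x-z|^2}\,dx>0.
\end{equation}
So we may define
\[
\Lambda=\log m-d\log z-p\log f\quad\text{in }\HH,
\]
with $\arg(zm)\in(0,\pi)$, $\arg z\in(0,\pi)$ and $\log f(0)=0$.
Lemma~\ref{lem:W} gives
\begin{equation}\label{eq:Lambda-prime}
\Lambda'=-\frac{2\nu N}{zm},\qquad
(e^\Lambda)'=-\frac{2\nu N}{z^{d+1}f^p}.
\end{equation}
By \eqref{eq:zm}, $\Im\Lambda'>0$ in the convex domain $\HH$. Hence $\Lambda$
is univalent.

\subsection{Completion of the proof}
Let $\tau_1<\tau_2<\cdots$ be the positive zeros of $f$, let $\tau_0=0$, and
write $\Lambda(x)=u+iv$. On $(\tau_k,\tau_{k+1})$ we have $\arg f=-\pi k$, and
therefore
\[
v-\pi pk=\arg m\in(0,\pi),\qquad
e^u\sin(v-\pi pk)=\frac{\Im m}{x\rho}=\frac\pi2.
\]
Thus $\Lambda(x)\in\partial T_k$, and $v$ increases strictly by
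\eqref{eq:Lambda-prime}. As $x\downarrow0$, we have $u\to+\infty$.

If $p\ge1$, then \eqref{eq:Lambda-prime} shows that $u\to+\infty$ at every
$\tau_k$ as well, so each curve $\partial T_k$ is traversed completely. If
$p<1$, then $\Lambda$ is continuous at $\tau_k$, $k\ge1$, and its value there
is the unique point of $\partial T_{k-1}\cap\partial T_k$. In both cases
$\Lambda(x)$, $x>0$, runs once through $\partial D_\infty$.

The function $f(-z)$ is also extremal, and the corresponding map is
$\overline{\Lambda(-\bar z)}-2\pi i\nu$. Hence $\Lambda(x)$, $x<0$, runs
through the mirror image of $\partial D_\infty$ in the line $v=-\pi\nu$.
Together these curves form the boundary of $\widehat D=\Lambda_d(\HH)$.

By univalence, $\Lambda(\HH)$ does not meet $\partial\widehat D$. Since
$c/y^2\le|m(iy)|\le N$ for large $y$, we have $\Re\Lambda(iy)\sim-py$.
Consequently $\Lambda(\HH)\subset\widehat D$.

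The map $\phi=\Lambda_d^{-1}\circ\Lambda$ sends $\HH$ into itself. Outside a
discrete subset of $\R$ it has real boundary values, which form an increasing
function on the whole line. Its Herglotz measure is therefore zero, and
$\phi(z)=az+b$. The behavior at $0$ gives $b=0$, and the behavior at $i\infty$
gives $a=1$. Thus $\Lambda=\Lambda_d$.

Now \eqref{eq:conformal} follows from $m(0)=N$ and \eqref{eq:Lambda-prime}. It
determines $f$, so the extremal function is unique and hence even.

For integer $d$ and $F\in\PW_1^p(\R^d)$ with $F(0)=1$,
\[
\|F\|_p^p=\frac12\int_{\mathbb S^{d-1}}\int_\R|F(x\xi)|^p|x|^{d-1}\,dx\,d\xi
\ge2\nu v_dN,
\]
with equality for $F=\varphi(|\cdot|)$. This gives \eqref{eq:L-N} and completes
the proof of Theorem~\ref{thm:conformal}.

\section{The asymptotic expansion}\label{sec:expansion}

Write $\Gamma(\nu+1)=\sqrt{2\pi\nu}\,(\nu/e)^\nu e^{J(\nu)}$. Combining
\eqref{eq:L-N}, \eqref{eq:conformal} and \eqref{eq:at-zero}, we obtain the
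exact formula
\begin{equation}\label{eq:exact}
\Bigl(\frac2p\Bigr)^d\LL_p(d)=\alpha_p\,e^{2J(\nu)}F_d'(0)^{-\nu}.
\end{equation}
We expand $F_d'(0)$ in powers of $h=(4/d)^{2/3}$.

\subsection{Localization}
Near $t=1$, the function $A(t)$ is $\frac i3(t-1)^{3/2}$ times a real
holomorphic function equal to $1$ at $t=1$. Hence there is a real holomorphic
function $\psi(\xi)=1+\xi+\cdots$, univalent and zero-free in a disk
$|\xi|<2r$, such that $A(\psi(\xi))=\frac i3\xi^{3/2}$ for $\Im\xi>0$. Then
$2\nu A(\psi(h\zeta))=\Omega(\zeta)$, and so
\begin{equation}\label{eq:mu-mud}
\mu(\zeta)=\mu_d(\psi(h\zeta))\,
\frac{\overline{\psi'(h\zeta)}}{\psi'(h\zeta)},\quad|\zeta|<r/h.
\end{equation}
Put $U=\psi(\{|\xi|<r\})$, and let $\tilde g_d\in L^2$ solve
$\tilde g_d=\mathbf 1_U\mu_d(1+\BB\tilde g_d)$.

\begin{lem}\label{lem:local}
As $d\to\infty$,
\[
F_d'(0)=1-\frac1\pi\int_U\frac{\tilde g_d(t)}{t^2}\,d\sigma(t)+O(e^{-cd}).
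\]
\end{lem}

\begin{proof}
In $\HH\setminus U$ we have $|A(t)|\ge c(1+|\log|t||)$. By \eqref{eq:mud}, for
large $d$ the function $(1+|t|^{-2})\mathbf 1_{\C\setminus U}\mu_d$ has norm
$O(e^{-cd})$ in $L^1\cap L^\infty$. In particular, $g_d$ and $\tilde g_d$ are
bounded in $L^2$.

Since $|g_d|\le|\mu_d|(1+|\BB g_d|)$, the function $g_d/t$ belongs to
$L^1\cap L^q$ with some $q>2$. Thus
$(F_d(z)-F_d(0))/z=1+\mathcal T(g_d/t)(z)$ is continuous, and
\[
F_d'(0)=1-\frac1\pi\int\frac{g_d(t)}{t^2}\,d\sigma(t).
\]
By the same pointwise bound and the Cauchy--Schwarz inequality, the integral
over $\C\setminus U$ is $O(e^{-cd})$. Finally,
\[
(I-\mu_d\BB)(g_d-\tilde g_d)=\mathbf 1_{\C\setminus U}\,\mu_d(1+\BB\tilde g_d),
\]
so $\|g_d-\tilde g_d\|_2=O(e^{-cd})$.
\end{proof}

\subsection{Rescaling}

\begin{lem}\label{lem:expansion}
There are real numbers $e_2=\kappa_p,e_3,e_4,\ldots$ such that for every
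$n\ge3$,
\[
F_d'(0)=1+\sum_{j=2}^{n-1}e_jh^j+O_n(h^n).
\]
\end{lem}

\begin{proof}
Let $\chi_h$ be the indicator function of the disk $|\zeta|<r/h$, and put
\[
\gamma_h(\zeta)=\chi_h(\zeta)\,\tilde g_d(\psi(h\zeta))\,
\overline{\psi'(h\zeta)}.
\]
The kernel
\[
K(\xi,\eta)=\frac{\psi'(\xi)\psi'(\eta)}{(\psi(\xi)-\psi(\eta))^2}
-\frac1{(\xi-\eta)^2}
\]
is holomorphic for $|\xi|,|\eta|<2r$. Let $\mathcal K_h$ be the integral
operator with kernel $-\pi^{-1}\chi_h(\zeta)\chi_h(\eta)K(h\zeta,h\eta)$. By
\eqref{eq:mu-mud}, the substitution $t=\psi(h\zeta)$ turns the equation for
$\tilde g_d$ into
\begin{equation}\label{eq:gamma}
(I-\chi_h\mu\BB-h^2\mu\mathcal K_h)\gamma_h=\chi_h\mu\,\psi'(h\zeta).
\end{equation}
It turns Lemma~\ref{lem:local} into
\begin{equation}\label{eq:F-gamma}
F_d'(0)=1-\frac{h^2}\pi\int\chi_h(\eta)\,
\frac{\psi'(h\eta)}{\psi(h\eta)^2}\,\gamma_h(\eta)\,d\sigma(\eta)+O(e^{-cd}).
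\end{equation}

We work in $X=L^2(e^{2|\zeta|}d\sigma)$. Since
$|\mu|\le Ce^{-c|\zeta|^{3/2}}$, multiplication by $\mu$ is bounded from $L^2$
to $X$, and multiplication by $(1-\chi_h)\mu$ has norm $O(h^n)$ for all $n$.
The operator $I-\mu\BB$ is invertible on $X$. Indeed, for $f\in X$ the $L^2$
solution of $\gamma=f+\mu\BB\gamma$ satisfies $\|\gamma\|_X\le C\|f\|_X$.

Let $K_j$ be the homogeneous Taylor components of $K$. For all
$\zeta,\eta\in\C$,
\[
\Bigl|\chi_h(\zeta)\chi_h(\eta)K(h\zeta,h\eta)
-\sum_{j<n}h^jK_j(\zeta,\eta)\Bigr|\le C_nh^n(|\zeta|+|\eta|)^n.
\]
This is Taylor's formula where the indicators equal $1$; elsewhere it holds
because $h(|\zeta|+|\eta|)\ge r$. The same estimate applies to
$\chi_h\psi'(h\,\cdot)$ and $\chi_h(\psi'/\psi^2)(h\,\cdot)$. A kernel of
polynomial growth, multiplied by $\mu(\zeta)$, defines a Hilbert--Schmidt
operator on $X$.

Therefore the operator in \eqref{eq:gamma}, its right-hand side, and the
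functional in \eqref{eq:F-gamma} have asymptotic expansions in powers of $h$,
in operator norm, in $X$ and in $X^*$ respectively. Their leading terms are
$I-\mu\BB$, $\mu$ and $\int(\,\cdot\,)\,d\sigma$. By the Neumann series,
$\gamma_h$ has an expansion in $X$ with leading term $(I-\mu\BB)^{-1}\mu=g$.
Now \eqref{eq:F-gamma} gives the required expansion, and $e_2=\kappa_p$ by
\eqref{eq:Psi}. The coefficients are real because $F_d'(0)$ is real.
\end{proof}

\subsection{Completion of the proof of \eqref{eq:main}}
Since $\nu=2h^{-3/2}$, Lemma~\ref{lem:expansion} expands $\nu\log F_d'(0)$ in
odd powers of $h^{1/2}=(4/d)^{1/3}$. The first term is
$2\kappa_ph^{1/2}=2^{5/3}\kappa_pd^{-1/3}$. Stirling's series for $J(\nu)$
contains only odd powers of $1/d$, and these are odd powers of $d^{-1/3}$ as
well. Substitution in \eqref{eq:exact} proves \eqref{eq:main}.

\section{The sign of $\kappa_p$ and monotonicity}\label{sec:sign}

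\subsection{Two Schwarzian derivatives}
Let $\xi$ denote either the map $Z\colon D_\infty\to\HH$ or the map
$(\Lambda_d^{-1})^2\colon D_d\to\HH$. We regard $H=e^w$ and
$\theta=\Pi^{-1}(w)$ as functions of $\xi$.

The half-line $w=\Pi(\pi/2+i\ell)$, $\ell\ge0$, runs horizontally to the left
from the tip of $T_0$. Its image $\Gamma$, oriented by increasing $\ell$,
starts at a real point $\xi_*$ and divides $\HH$ into two domains. The domain
$U_-$ corresponds to $v<\pi/2$ and is adjacent to $(-\infty,\xi_*)$. The domain
$U_+$ corresponds to $v>\pi/2$ and is adjacent to $(\xi_*,\infty)$. With
$\{\cdot,\cdot\}$ denoting the Schwarzian derivative, put
\[
\SSS_-=\{H,\xi\},\qquad
\SSS_+=\{e^{ip\theta},\xi\}=\{\theta,\xi\}+\frac{p^2}2\,\theta'^2.
\]

On the real boundary of $U_-$ the values of $H$ lie on straight lines, and on
the real boundary of $U_+$ the function $\theta$ is real and increasing. By
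reflection, $\SSS_\pm$ is holomorphic on $\overline{U_\pm}$ and real on
$\overline{U_\pm}\cap\R$, with the exception of $\xi=0$ in the case of $D_d$.
Also $\theta'(\xi_*)>0$. Since $dH/d\theta=-c_p\sin^{-p}\theta$, the chain rule
gives
\begin{equation}\label{eq:jump}
\SSS_--\SSS_+=\frac{p(2-p)}2\,\frac{\theta'^2}{\sin^2\theta}
\end{equation}
wherever $\theta$ is defined. On $\Gamma$ we have $\sin\theta=\cosh\ell$ and
$\theta'\,d\xi=i\,d\ell$.

\subsection{An integral formula for $\kappa_p$}

\begin{lem}\label{lem:kappa}
For $\xi=Z$,
\[
\kappa_p=\frac{p(2-p)}{4\pi}\int_0^\infty
\frac{\Re\theta'(\xi)}{\cosh^2\ell}\,d\ell,\qquad
\xi=Z(\Pi(\pi/2+i\ell)),
\]
and the integral is positive.
\end{lem}

\begin{proof}
By \eqref{eq:Psi}, as $\xi\to\infty$ in $\HH$,
\begin{equation}\label{eq:omega}
G^{-1}(w)=\frac{4i}3\,\xi^{3/2}+2i\kappa_p\xi^{-1/2}+O(|\xi|^{-3/2}).
\end{equation}
In particular, $\arg\xi\to\pi/3$ along $\Gamma$. Consider the holomorphic
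functions
\begin{align*}
\omega_1&=ip(\theta-\pi/2)+i\pi/2,&&0\le\arg\xi\le0.6\pi,\\
\omega_2&=w-\log B,&&0.1\pi\le\arg\xi\le0.9\pi,\\
\omega_3&=w-\log B+\log(1-i\pi e^{-w}/2),&&0.7\pi\le\arg\xi\le\pi,
\end{align*}
for large $|\xi|$. By Lemma~\ref{lem:G} and \eqref{eq:Pi-asymp}, each of them
differs from $G^{-1}(w)$ by an exponentially small quantity, and so has the
expansion \eqref{eq:omega}. On the positive axis $\omega_1$ is imaginary, and
on the negative axis $\omega_3$ is real. After reflection, Cauchy's estimates
allow us to differentiate these expansions up to the real axis.

We have $\SSS_+=\{e^{\omega_1},\xi\}$ and
$\SSS_-=\{e^{\omega_2},\xi\}=\{e^{\omega_3},\xi\}$. Since
$\{e^\omega,\xi\}=\{\omega,\xi\}-\omega'^2/2$, it follows that
\[
\SSS_\pm=2\xi-\frac{2\kappa_p}\xi+O(|\xi|^{-2})\quad\text{in }U_\pm.
\]
Integrate $\SSS_\pm-2\xi$ over the boundary of $U_\pm\cap\{|\xi|<R\}$, add,
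take imaginary parts, and let $R\to\infty$. The real axis contributes nothing,
and the arcs contribute $-2\pi\kappa_p$. Hence
\[
2\pi\kappa_p=\Im\int_\Gamma(\SSS_--\SSS_+)\,d\xi,
\]
and \eqref{eq:jump} gives the formula.

For $a>0$ we have $D_\infty-a\subset D_\infty$. The map
$\xi\mapsto Z(Z^{-1}(\xi)-a)$ sends $\HH$ into itself and is asymptotic to
$\xi$ at $i\infty$. By Julia's lemma it does not decrease imaginary parts. Thus
$\Re(1/\theta')=d(\Im\xi)/d\ell\ge0$ on $\Gamma$. Since $\theta'(\xi_*)>0$, the
integral is positive.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:conj}
follows by taking $p=1$ and $n=1$ and expanding the exponential.

\subsection{Comparison with the Bessel equation}
Fix a real $d\ge1$, and keep the notation of Section~\ref{sec:extremal} with
$f=\varphi$. Since $\rho$ is even,
\begin{equation}\label{eq:m-even}
m(z)=\int_0^\infty\frac{x^2\rho(x)}{x^2-z^2}\,dx.
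\end{equation}
Put $q(y)=m(iy)/N$ and $q_0(y)=2\nu I_\nu(py/2)K_\nu(py/2)$, where $I_\nu$ and
$K_\nu$ are the modified Bessel functions.

\begin{lem}\label{lem:Bessel}
For all $y>0$, we have $q(y)<q_0(y)$ if $p<2$, and $q(y)>q_0(y)$ if $p>2$.
\end{lem}

\begin{proof}
Take $\xi=z^2$ and put
\[
Q_\pm(\xi)=2\xi\,\SSS_\pm(\xi)-\frac{1-\nu^2}\xi-\frac{p^2}4.
\]
By \eqref{eq:conformal}, $dH/d\xi=-\nu N\xi^{-\nu-1}\varphi^{-p}$, so $Q_-$ is
holomorphic at $0$. Formula \eqref{eq:at-infty}, reflection in the real axis
and Cauchy's estimates give $\{e^{ip\theta},z\}\to p^2/2$ as $z\to\infty$ in
the first quadrant. Hence $Q_+\to0$ as $\xi\to\infty$ in $\HH$. In $U_-$ we
have $\Im\theta\to+\infty$, so $Q_-\to0$ there by \eqref{eq:jump}.

For $y>0$, integrate $Q_\pm(\xi)/(\xi+y^2)$ over the same contours as in
Lemma~\ref{lem:kappa}, indented at $-y^2$. Taking imaginary parts, we get
\begin{equation}\label{eq:Q}
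Q_-(-y^2)=\frac{p(2-p)}\pi\int_0^\infty
\Re\frac{\xi\,\theta'(\xi)}{\xi+y^2}\,\frac{d\ell}{\cosh^2\ell},\quad
\xi\in\Gamma.
\end{equation}
On $\Gamma$ we have $dw/d\theta=i|\Pi'|$, and $d\xi/dw=-\xi m/(\nu N)$ by
\eqref{eq:Lambda-prime}. Therefore, by \eqref{eq:m-even}, for $\ell>0$
\[
\Re\frac{\xi+y^2}{\xi\,\theta'}
=\frac{|\Pi'|}{\nu N}\,\Im\bigl((\xi+y^2)m\bigr)
=\frac{|\Pi'|\,\Im\xi}{\nu N}\int_0^\infty
\frac{x^2(x^2+y^2)\rho(x)}{|x^2-\xi|^2}\,dx>0.
\]
Thus $Q_-(-y^2)$ has the sign of $2-p$.

In the variable $\lambda=\log y$, put $Y=y^\nu\varphi(iy)^{p/2}$ and
$Y_0=I_\nu(py/2)$. The derivative of $H(ie^\lambda)$ is a constant multiple of
$Y^{-2}$. Hence $Y''/Y=-\frac12\{H,\lambda\}=1-2\xi^2\SSS_-$, that is,
\[
Y''=\Bigl(\nu^2+\frac{p^2y^2}4+y^2Q_-(-y^2)\Bigr)Y,\qquad
Y_0''=\Bigl(\nu^2+\frac{p^2y^2}4\Bigr)Y_0.
\]
The Wronskian $Y'Y_0-YY_0'$ tends to $0$ as $\lambda\to-\infty$, and its
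derivative is $y^2Q_-YY_0$. So $Y/Y_0$ is strictly increasing for $p<2$ and
strictly decreasing for $p>2$. Finally, \eqref{eq:Lambda-prime}, the relation
$H(i\infty)=0$ and the Wronskian of $I_\nu$ and $K_\nu$ give
\[
q=2\nu Y(\lambda)^2\int_\lambda^\infty Y^{-2},\qquad
q_0=2\nu Y_0(\lambda)^2\int_\lambda^\infty Y_0^{-2}.
\]
The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mono}}
Consider the probability densities $\rho(x)/N$ and $2\nu J_\nu(px/2)^2/x$ on
$(0,\infty)$. The mean values of $x^2/(x^2+y^2)$ with respect to them are
$q(y)$ and $q_0(y)$, by \eqref{eq:m-even} and \cite[\S\,13.53]{Wa66}. Denote
the mean values of $x^t$ by $M(t)$ and $M_0(t)$. The Weber--Schafheitlin
integral \cite[\S\,13.41]{Wa66} gives
\[
M_0(t)=\Bigl(\frac4p\Bigr)^t
\frac{\nu\,\Gamma(1-t)\,\Gamma(\nu+t/2)}
{\Gamma(1-t/2)^2\,\Gamma(\nu+1-t/2)},\quad|t|<1.
\]
Put $N_0(d)=(4/p)^d\,\Gamma(\nu+1)^2/d$. Comparing first derivatives at $t=0$,
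we find that
\begin{equation}\label{eq:M0}
M_0(t)=\frac{N_0(d+t)}{N_0(d)}+O(t^2),
\end{equation}
locally uniformly in $d\ge1$.

For $0<|t|<1$,
\[
x^t=\frac2\pi\sin\frac{\pi t}2\int_0^\infty
\Bigl(\frac{x^2}{x^2+y^2}-\mathbf 1_{\{t<0\}}\Bigr)y^{t-1}\,dy.
\]
The integrand has constant sign, so Tonelli's theorem yields
\[
M(t)-M_0(t)=\frac2\pi\sin\frac{\pi t}2\int_0^\infty
\bigl(q(y)-q_0(y)\bigr)y^{t-1}\,dy.
\]
Let $t$ have the sign of $2-p$, with $|t|\le1/2$ and $d+t\ge1$. By
Lemma~\ref{lem:Bessel}, the last expression is at most $-\delta_d|t|$ for some
$\delta_d>0$. Using $\varphi$ as a test function for $N(d+t)$, we obtain
\[
\frac{N(d+t)}{N(d)}\le M(t)\le M_0(t)-\delta_d|t|.
\]

Put $\Phi=\log(N/N_0)$. By \eqref{eq:M0}, $\Phi(d+t)\le\Phi(d)+O(t^2)$ locally
uniformly in $d$. Summing over finer and finer partitions, we see that $\Phi$
is nonincreasing on $[1,\infty)$ if $p<2$ and nondecreasing if $p>2$. The term
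$-\delta_d|t|$ shows that $\Phi$ is not constant on any interval. By
\eqref{eq:L-N}, $(2/p)^d\LL_p(d)=e^{-\Phi(d)}$, and the limit of this sequence
is $\alpha_p$ by Theorem~\ref{thm:main}. This proves Theorem~\ref{thm:mono}.

\begin{rem}\label{rem:num}
By Theorem~\ref{thm:main}, the quantity
$d^{1/3}\log\bigl(\pi/(2^{d+1}\LL^*(d))\bigr)$ has an expansion in powers of
$d^{-2/3}$ with constant term $2c_*/\pi$. The values of $\LL^*(d)$ listed in
\cite{Go26} give $0.37290$, $0.41656$ and $0.43695$ for $d=1,2,3$. Quadratic
extrapolation in $d^{-2/3}$ then gives $c_*\approx0.81$, in agreement with the
value proposed in \cite{Go26b}. This is a numerical check only, and it is not
used in any proof.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AIM}
K.~Astala, T.~Iwaniec, G.~Martin, \textit{Elliptic Partial Differential
Equations and Quasiconformal Mappings in the Plane}, Princeton University
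Press, 2009.

\bibitem{BER}
W.~Bergweiler, A.~Eremenko, L.~Rempe, \textit{Second order linear differential
equations with a basis of solutions having only real zeros}, arXiv:2204.08949.

\bibitem{Bo25}
A.~Bondarenko, J.~Ortega-Cerd\`a, D.~Radchenko, K.~Seip, \textit{The
H\"ormander--Bernhardsson extremal function}, Acta Math., to appear;
arXiv:2504.05205.

\bibitem{BOS26}
A.~Bondarenko, J.~Ortega-Cerd\`a, K.~Seip, \textit{The zeros of point
evaluation extremals in Paley--Wiener spaces}, arXiv:2610.19132, 2026.

\bibitem{Br24}
O.~F.~Brevig, A.~Chirre, J.~Ortega-Cerd\`a, K.~Seip, \textit{Point evaluation
in Paley--Wiener spaces}, J. Anal. Math. \textbf{153} (2024), 595--670.

\bibitem{Da21}
F.~Dai, D.~Gorbachev, S.~Tikhonov, \textit{Estimates of the asymptotic
Nikolskii constants for spherical polynomials}, J.~Complexity \textbf{65}
(2021), 101553.

\bibitem{EY07}
A.~Eremenko, P.~Yuditskii, \textit{Uniform approximation of
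$\operatorname{sgn}x$ by polynomials and entire functions}, J. Anal. Math.
\textbf{101} (2007), 313--324.

\bibitem{EY12}
A.~Eremenko, P.~Yuditskii, \textit{Comb functions}, Contemp. Math.
\textbf{578} (2012), 99--118.

\bibitem{Gon26}
F.~Gon\c{c}alves, D.~Radchenko, A.~P.~Ramos, \textit{The
H\"ormander--Bernhardsson function in higher dimensions}, arXiv:2608.22198,
2026.

\bibitem{Go26a}
D.~V.~Gorbachev, \textit{The Nikolskii constant in odd dimensions},
arXiv:2608.15674, 2026.

\bibitem{Go26}
D.~V.~Gorbachev, \textit{The Nikolskii constant in arbitrary dimension},
arXiv:2608.22578, 2026.

\bibitem{Go26b}
D.~V.~Gorbachev, \textit{Exact asymptotics of the multidimensional Nikolskii
constant}, arXiv:2609.06240, 2026.

\bibitem{LV}
O.~Lehto, K.~I.~Virtanen, \textit{Quasiconformal Mappings in the Plane},
2nd ed., Springer, 1973.

\bibitem{Le96}
B.~Ya.~Levin, \textit{Lectures on Entire Functions}, American Mathematical
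Society, 1996.

\bibitem{PW26}
\textit{Paley--Wiener extremals via conformal maps}, preprint,
arXiv:2612.21879, 2026.

\bibitem{Wa66}
G.~N.~Watson, \textit{A Treatise on the Theory of Bessel Functions}, 2nd ed.,
Cambridge University Press, 1966.

\end{thebibliography}
\end{document}
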